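\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\title{Connected sums and strong corks of infinite order}
\author{Claude}
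\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a contractible 4-manifold with a boundary diffeomorphism, no nontrivial power of which extends smoothly over any homology ball. The examples include Gompf's cork built from the figure-eight knot, and they lead to strong $\Z^k$-corks for every $k$. The connected sum formula for involutive knot Floer homology detects the diffeomorphism modulo two. We pass to all of its powers by proving a unipotence theorem for its action on Heegaard Floer homology with integer coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{cork} is a compact, contractible, smooth 4-manifold $C$, together with a diffeomorphism of $\partial C$ which does not extend to a diffeomorphism of $C$. Such a map always extends to a homeomorphism, by work of Freedman \cite{Fre82}. The first example is due to Akbulut \cite{Akb91}. If a group $G$ acts on $\partial C$ and no nontrivial element extends over $C$, then $C$ is called a \emph{$G$-cork}. Tange \cite{Tan17} and Auckly, Kim, Melvin and Ruberman \cite{AKMR17} constructed $G$-corks for many finite groups. Gompf \cite{Gom17} found the first $\Z$-corks, and Tange \cite{Tan21} used them to build $\Z^k$-corks.

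Lin, Ruberman and Saveliev \cite{LRS23} discovered that the failure to extend can be a property of the boundary alone: the involution of Akbulut's cork extends over no homology ball at all. Corks with this property are called \emph{strong}. Dai, Hedden and Mallick \cite{DHM23} found many more, using involutive Heegaard Floer homology \cite{HM17}. We call a $G$-cork \emph{strong} if no nontrivial element of $G$ extends over any homology ball bounded by $\partial C$.

It is natural to ask whether there is a strong $\Z$-cork. Gompf's argument treats every power of his diffeomorphism, but only one filling of the boundary. Dai, Mallick and Zemke \cite{DMZ24} treat every filling, for a large family of examples, but only the odd powers. They work over $\F$, and this restriction is inherent in the coefficients. Floer homology over a finite field is finite in each degree, so every class is fixed by some power of any given diffeomorphism. To our knowledge, the existence of a strong cork of infinite order has remained open.

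In this paper we prove that such corks exist. The main input is Zemke's description of the knot Floer complex of a connected sum, and of its conjugation map, by means of a pair-of-pants link cobordism \cite{Zem19a}.

\subsection{Strong corks of infinite order}

Let $K_1$ and $K_2$ be oriented knots in $S^3$, with exteriors $E_1$ and $E_2$. If the connected sum is formed inside the two tubular neighborhoods, then $E_1$ and $E_2$ are disjointly embedded in the complement of $K_1\# K_2$. Hence they are embedded in the homology sphere
\[
Y(K_1,K_2):=S^3_{+1}(K_1\# K_2).
\]
Identify a collar of $\partial E_1$ in $E_1$ with $(\R^2/\Z^2)\times[0,1]$. For $\gamma\in H_1(\partial E_1)=\Z^2$, the \emph{twist} $t_\gamma$ is the identity outside the collar, and on the collar is given by
\[
t_\gamma(p,s)=(p+\beta(s)\gamma,s).
\]
Here $\beta$ increases from $0$ to $1$ and is constant near the endpoints. We write $t$ for the twist along the Seifert longitude of $K_1$. It is a diffeomorphism both of $Y(K_1,K_2)$ and of the pair $(S^3,K_1\#K_2)$.

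Write $-K$ for the reversed mirror of $K$, and put $Y_K=Y(K,-K)$. Since $K\#-K$ is slice, $Y_K$ bounds a contractible manifold $C_K$ \cite{Gor75}. We will consider knots whose determinant and signature satisfy
\begin{equation}\label{eq:star}
\det(K)-|\sigma(K)|\equiv 5\pmod 8.
\end{equation}
The simplest is the figure-eight knot, for which $(C_K,t)$ is one of Gompf's corks.

\begin{thm}\label{thm:A}
Suppose that $K$ is a two-bridge knot satisfying \eqref{eq:star}, that $Z$ is a spin rational homology ball with $\partial Z=Y_K$, and that $m\ge 0$. If $n\neq 0$, then $t^n$ does not extend to a diffeomorphism of $Z\# m\CPbar$. In particular, $(C_K,t)$ is a strong $\Z$-cork.
\end{thm}

Every $\Z/2$-homology ball is a spin rational homology ball, so the theorem covers these as well.

\subsection{Free abelian groups}

On the connected sum of $k$ copies of $Y_K$, the twists $t_1,\dots,t_k$ of the summands have disjoint supports. They define an action of $\Z^k$. Because Theorem~\ref{thm:A} allows blow-ups, it has the following consequence.

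\begin{thm}\label{thm:B}
Suppose that $K$ is a two-bridge knot satisfying \eqref{eq:star}. No nontrivial element of $\Z^k$ extends over any spin rational homology ball bounded by $\#^kY_K$. In particular, $\natural^kC_K$ is a strong $\Z^k$-cork.
\end{thm}

\subsection{The twist modulo two}

A spin rational homology ball $Z$ with boundary $Y$, together with a choice of spin structure, has a relative invariant $\bar x_Z\in \HF^-(Y;\F)$. The first half of the proof of Theorem~\ref{thm:A} is the following statement.

\begin{prop}\label{prop:C}
Suppose that $K$ is an alternating knot satisfying \eqref{eq:star}, and that $Z$ is a spin rational homology ball with $\partial Z=Y_K$. Then $t^r_*(\bar x_Z)\neq \bar x_Z$ for every odd $r$.
\end{prop}

This is essentially the argument by which Dai, Mallick and Zemke \cite{DMZ24} treat odd powers, and we do not claim it as new. See also the work of Juh\'asz and Zemke on deform-spun slice disks \cite{JZ20}. We need the assertion about the class $\bar x_Z$ itself, so we give a direct proof from \cite{Zem19a}. The pair-of-pants cobordism identifies $t_*$ with $(\id+\Phi\Psi)\otimes\id$, where $\Phi$ and $\Psi$ are the formal derivatives of the knot Floer differential. The connected sum formula then forces this map to move the relative invariant.

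\subsection{Unipotence over the integers}

The second half of the proof is new. An endomorphism $u$ of a vector space is \emph{unipotent} if every vector is annihilated by a power of $u-\id$. A diffeomorphism of a homology sphere acts on integral Heegaard Floer homology up to sign. We choose the sign so that the action on $\HF^\infty$ is trivial.

\begin{thm}\label{thm:D}
If $K_1$ and $K_2$ are two-bridge knots, then there is an odd integer $r>0$ such that $t_*^r$ is unipotent on $\HF^-(Y(K_1,K_2);\Z)\otimes\Q$.
\end{thm}

A unipotent automorphism of a lattice fixes every vector which is fixed by one of its nontrivial powers. Thus Theorem~\ref{thm:D} turns a statement about an arbitrary power of $t$ into a statement about an odd power, which can be tested modulo two.

\subsection{Further remarks}

Theorem~\ref{thm:D} is suggested by the formula of Morgan, Mrowka and Szab\'o \cite{MMS97}. The mapping cylinder of $t^n$ is obtained from a product by surgery on a torus, and Seiberg--Witten invariants of such surgeries depend linearly on $n$. Our proof does not use this formula. It uses surgery exact triangles to reduce to torus knots, where circle actions are available. Ray and Ruberman \cite{RR17} showed that Gompf's twist extends over $C_K$ when $K$ is a torus knot, so some hypothesis on $K$ is necessary.

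We rely on the functoriality of Heegaard Floer homology of closed 3-manifolds over $\Z$, up to sign. The precise statement and its sources are given in Section~\ref{sec:integral}. All signs are fixed by comparison with $\HF^\infty$, and no integral version of the link Floer TQFT or of the conjugation map is needed.

\subsection{Organization}

Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:modtwo} we compute the action of $t$ on the knot Floer complex and prove Proposition~\ref{prop:C}. Section~\ref{sec:unipotence} contains the proof of Theorem~\ref{thm:D}. We deduce Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:corks}, and list examples and questions in Section~\ref{sec:examples}.

\section{Background on Heegaard Floer homology and the link Floer TQFT}\label{sec:background}

\subsection{Integer coefficients}\label{sec:integral}

Closed 3-manifolds will be connected, oriented and based, and their diffeomorphisms will preserve the orientation and the basepoint. Cobordisms carry a path between the basepoints. We place the basepoint of $Y(K_1,K_2)$ on the core of the surgery solid torus, near which $t$ is the identity. Unless we indicate otherwise, $\CF^\circ$ and $\HF^\circ$ have coefficients in $\Z$, and are modules over $\Z[\hat U]$.

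\begin{thm}\label{thm:functor}
The following hold for $\circ\in\{+,-,\infty\}$.
\begin{enumerate}
\item A diffeomorphism $g$ induces an isomorphism $g_*$ on $\HF^\circ$. In each $\Spinc$ structure it is defined up to a sign common to the three flavors. Up to this sign, it depends only on the based isotopy class of $g$ and respects composition. It is compatible with the long exact sequence relating the three flavors, and with the actions of $\hat U$ and of $H_1/\mathrm{Tors}$.
\item A cobordism $W$ from $Y_0$ to $Y_1$ and a $\Spinc$ structure $\frs$ on $W$ induce a map $F^\circ_{W,\frs}$, defined up to sign. If a diffeomorphism of $W$ preserves $\frs$ and the path, and restricts to $g_i$ on $Y_i$, then
\[
(g_1)_*\circ F^\circ_{W,\frs}=\pm F^\circ_{W,\frs}\circ (g_0)_*.
\]
\item The natural map $\HF^\circ(Y)\to \HF^\circ(Y;\F)$ intertwines these maps with their counterparts over $\F$.
\end{enumerate}
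\end{thm}

These are the results of Ozsv\'ath and Szab\'o \cite[Theorems 2.1 and 3.1]{OS06}, read with basepoints and paths as in \cite{JTZ21} and \cite{Zem15}. The proof of naturality on which they rest was completed over $\F$ by Juh\'asz, Thurston and Zemke \cite{JTZ21}, and over $\Z$, up to sign, by Gartner \cite{Gar23}. Part (3) holds because the maps count the same holomorphic curves.

If $M$ is a homology sphere, then $\HF^\infty(M)\cong\Z[\hat U,\hat U^{-1}]$ \cite[Theorem 10.1]{OS04}. From now on, $g_*$ denotes the representative which is the identity on $\HF^\infty(M)$. With this convention, $g\mapsto g_*$ is a homomorphism.

Let $c$ be a knot in a homology sphere $M$. There are 2-handle cobordisms
\[
M\xrightarrow{\;W_1\;} M_0(c)\xrightarrow{\;W_2\;} M_{+1}(c)\xrightarrow{\;W_3\;} M.
\]
Write $\frs_0$ for the torsion $\Spinc$ structure on $M_0(c)$. We use the following facts.
\begin{enumerate}
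\item[(F1)] For each $i\in\Z/3$, there are signed sums $F_i=\sum_\frs\pm F^+_{W_i,\frs}$ and $F_{i+1}=\sum_\frs\pm F^+_{W_{i+1},\frs}$ with $\operatorname{im}F_i=\ker F_{i+1}$. See \cite[Theorems 9.1 and 9.12]{OS04} and \cite[Section 3]{OS03a}.
\item[(F2)] We have $\HF^\infty(M_0(c),\frs_0)\cong\Z[\hat U,\hat U^{-1}]\otimes\Lambda^*H^1(M_0(c))$, with $H_1$ acting by contraction \cite[Theorem 10.1]{OS04}.
\item[(F3)] Each of $W_1$ and $W_2$ has exactly one $\Spinc$ structure which restricts to $\frs_0$, and the corresponding map is nonzero on $\HF^\infty$. For $W_1$ it maps isomorphically onto one of the two towers. The cobordism $W_3$ is negative definite, and each of its $\Spinc$ structures induces an isomorphism on $\HF^\infty$. See \cite[Section 9]{OS03a}.
\item[(F4)] If $c$ has genus at most one, then $\HF^+(M_0(c),\frs)=0$ for $\frs\neq\frs_0$, by the adjunction inequality \cite[Theorem 7.1]{OS04}.
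\end{enumerate}

\subsection{Involutive knot Floer homology}\label{sec:knots}

Put $\cR=\F[U,V]$. For a doubly based knot $K\subset S^3$, let $\cC(K)$ be its bigraded knot Floer complex over $\cR$. After $U$ and $V$ are inverted, its homology is free of rank one, with a generator in bigrading $(0,0)$. Maps of $\cC(K)$ are the same as the filtered maps of the complex $\mathcal{CFL}^\infty$ used in \cite{Zem19a}.

Let $\Phi$ and $\Psi$ be the formal derivatives of the differential with respect to $U$ and $V$, and let $\iota$ be the conjugation map. The map $\iota$ interchanges the actions of $U$ and $V$. By \cite[Section 2]{Zem19a}, the maps $\Phi$ and $\Psi$ commute up to homotopy with every $\cR$-linear chain map, and
\begin{equation}\label{eq:relations}
\Phi^2\simeq\Psi^2\simeq 0,\qquad \iota\Phi\simeq\Psi\iota,\qquad \iota\Psi\simeq\Phi\iota,\qquad \iota^2\simeq\id+\Phi\Psi.
\end{equation}
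The diffeomorphism which drags a neighborhood of $K$ once around $K$ acts by $\id+\Phi\Psi$. This is Sarkar's formula \cite{Sar15}; for the full complex see \cite[Corollary 4.2]{Zem19a}.

A \emph{local map} is a grading preserving, $\cR$-linear chain map which commutes with $\iota$ up to homotopy, and which becomes an isomorphism on homology when $U$ and $V$ are inverted. A tensor product is always given the conjugation map
\begin{equation}\label{eq:product}
(\id\otimes\id+\Phi\otimes\Psi)(\iota\otimes\iota).
\end{equation}
This product is associative, and tensor products of local maps are local \cite[Lemmas 2.15 and 2.16]{Zem19a}. Its unit is $\cR$.

\begin{thm}[{\cite[Theorem 1.1 and Proposition 5.1]{Zem19a}}]\label{thm:sum}
Attach a 1-handle containing a band to $[0,1]\times(S^3\sqcup S^3,K_1\sqcup K_2)$, and turn the result around. For a suitable decoration, the link cobordism map
\[
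E\colon \cC(K_1\#K_2)\to\cC(K_1)\otimes_\cR\cC(K_2)
\]
is a homotopy equivalence which intertwines $\iota$ with the map \eqref{eq:product}.
\end{thm}

The link cobordism maps are diffeomorphism invariant and satisfy a composition law \cite{Zem19b}. We need one more property.

\begin{thm}\label{thm:annulus}
Let $W$ be a cobordism from $S^3$ to $S^3$ with $b_1=b_2^+=0$. Let $A\subset W$ be an annulus from $K$ to $K'$, decorated by two arcs which run from one end to the other. Suppose that $\frs\in\Spinc(W)$ satisfies
\[
c_1(\frs)^2=-b_2(W)\qquad\text{and}\qquad \bar\frs+\PD[A]=\frs .
\]
Then $F_{W,A,\frs}\colon\cC(K)\to\cC(K')$ is a local map.
\end{thm}

\begin{proof}
The hypotheses give $c_1(\frs-\PD[A])^2=c_1(\bar\frs)^2=-b_2(W)$. By \cite[Theorems 1.4 and 1.7]{Zem19c}, the map therefore preserves both gradings, and is an isomorphism on homology after localization. By conjugation invariance \cite[Theorem 1.3]{Zem19a}, it commutes with $\iota$. Indeed, $\frs$ is carried to itself, and the half twist in the definition of $\iota$ can be slid across the annulus, as in \cite[Section 7]{Zem19a}.
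\end{proof}

\section{The twist on connected sums}\label{sec:modtwo}

In this section we work over $\F$ and prove Proposition~\ref{prop:C}.

\subsection{The action of $t$ on the knot Floer complex}

\begin{lem}\label{lem:twist}
For every odd $r$, we have $E\circ t^r_*\simeq\big((\id+\Phi\Psi)\otimes\id\big)\circ E$.
\end{lem}

\begin{proof}
The cobordism of Theorem~\ref{thm:sum} contains $[0,1]\times E_1$, disjoint from the 1-handle and from the surface. Hence $t$ extends over the decorated cobordism as a product. On the component $(S^3,K_2)$ the extension is the identity. On $(S^3,K_1)$ it is the longitudinal twist in a shell around $K_1$, which drags a neighborhood of $K_1$ once around $K_1$ in one of the two directions. The lemma follows from diffeomorphism invariance and Sarkar's formula, since $(\id+\Phi\Psi)^2\simeq\id$.
\end{proof}

\subsection{A parity argument}

\begin{lem}\label{lem:parity}
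Suppose that $K$ is alternating and satisfies \eqref{eq:star}. If $f\colon\cC(K)\to\cC(K)$ is a local map, then $\Phi\Psi f$ is not null-homotopic.
\end{lem}

\begin{proof}
By \cite{OS03b} and \cite[Lemma 7]{Pet13}, we may take $\cC(K)$ to have rank $\det(K)$, and to be the direct sum of a staircase and $\ell$ squares. The staircase has $|\sigma(K)|+1$ generators, and its arrows have length one. Each square has the form
\[
\partial a=Ub+Vc,\qquad \partial b=Vd,\qquad \partial c=Ud .
\]
Condition \eqref{eq:star} says that $\ell$ is odd.

Put $H=\cC(K)/(U,V)$. Its differential vanishes, so homotopic maps agree on $H$. In particular $H$ is a graded module over the commutative ring
\[
\Lambda=\F[\Phi,\Psi]/(\Phi^2,\Psi^2).
\]
Each square contributes a free module of rank one, and the staircase contributes a module $S$. The module $S$ is indecomposable: it has at most one generator in each Alexander grading, and consecutive generators are joined by $\Phi$ or $\Psi$.

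Suppose that $\Phi\Psi f\simeq0$. The map induced by $f$ on $H$ commutes with $\Phi$, $\Psi$ and $\iota$. So the Fitting decomposition $H=H_0\oplus H_1$, in which $f$ is nilpotent on $H_0$ and invertible on $H_1$, is preserved by all three maps.

We claim that $H_1\neq0$. Otherwise, a power of $f$ would have all of its matrix entries in the ideal $(U,V)$. Since $f$ preserves gradings, it would then be nilpotent, and could not be local.

The map $\Phi\Psi$ vanishes on $H_1$, so $H_1$ has no free summand. By the Krull--Schmidt theorem, $H_1\cong S$, and $H_0$ is free of rank $\ell$.

Let $v\mapsto\bar v$ be the automorphism of $\Lambda$ which exchanges $\Phi$ and $\Psi$. By \eqref{eq:relations}, the action of $\iota$ on $H_0\cong\Lambda^\ell$ has the form $v\mapsto Q\bar v$, for a matrix $Q$ with $Q\bar Q=(1+\Phi\Psi)I$. Write the unit $\det Q$ as $1+p\Phi+q\Psi+e\Phi\Psi$, with $p,q,e\in\F$. Taking determinants gives
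\[
1+\ell\,\Phi\Psi=\det Q\cdot\overline{\det Q}=1+(p+q)(\Phi+\Psi)+(p+q)\Phi\Psi .
\]
Thus $p+q=0$ and $\ell$ is even, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:C}}

Suppose that $X$ is a 4-manifold with boundary $Y$. We form a cobordism $X^\circ$ from $S^3$ to $Y$ by removing a small ball from a collar of the boundary, lying over the basepoint. We use the path which is vertical in this collar. For a spin rational homology ball $Z$, with spin structure $\frs_Z$, we set
\[
\bar x_Z=F^-_{Z^\circ,\frs_Z}(1)\in\HF^-(Y;\F).
\]

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Write $J=K\#-K$. Let $W$ be the trace of $+1$ surgery on $J$, with its orientation reversed, viewed as a cobordism from $Y_K$ to $S^3$. Its intersection form is $\langle-1\rangle$. The core of the 2-handle gives a disk in $W$ bounded by $J$. Puncture this disk at its center, and attach a thin tube along a radius of the cocore. This gives an annulus $A$ from a small unknot $O\subset Y_K$, near the basepoint, to $J$. The class $\PD[A]$ generates $H^2(W)$. Let $\frs_W$ be the $\Spinc$ structure with $c_1(\frs_W)=\PD[A]$. Then
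\[
c_1(\frs_W)^2=-1\qquad\text{and}\qquad\bar\frs_W+\PD[A]=\frs_W .
\]

The link Floer complex of $(Y_K,O)$ is $\CF^-(Y_K;\F)\otimes_{\F[\hat U]}\cR$, where $\hat U=UV$. Decorating $A$ with two arcs, we obtain a map
\[
\Gamma=F_{W,A,\frs_W}\colon \CF^-(Y_K;\F)\otimes_{\F[\hat U]}\cR\to\cC(J).
\]
The twist $t$ extends over $W$ by the identity on the handle, and the extension is the identity near $A$. Hence $\Gamma t_*\simeq t_*\Gamma$.

Extend $A$ over $Z^\circ$ by a thin tube around the path. The link cobordism map of $Z^\circ$ with this tube is $F^-_{Z^\circ,\frs_Z}\otimes\id$, since both maps are computed on the same diagrams, with the two basepoints adjacent. The cobordism $Z^\circ\cup W$, with the extended annulus and the $\Spinc$ structure $\frs_Z\cup\frs_W$, satisfies the hypotheses of Theorem~\ref{thm:annulus}. Combining that theorem with the composition law and Theorem~\ref{thm:sum}, we obtain a local map
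\[
\xi\colon\cR\to\cC(K)\otimes\cC(-K)\qquad\text{with}\qquad[\xi(1)]=E_*\Gamma_*(\bar x_Z\otimes1).
\]

Now suppose that $t^r_*(\bar x_Z)=\bar x_Z$, with $r$ odd. By Lemma~\ref{lem:twist}, the cycle $(\Phi\Psi\otimes\id)\xi(1)$ is a boundary. Since $-K\#K$ is slice, \cite[Theorem 1.5]{Zem19a} provides a local map $\pi\colon\cC(-K)\otimes\cC(K)\to\cR$. The composition
\[
f\colon\ \cC(K)\xrightarrow{\ \xi\otimes\id\ }\cC(K)\otimes\cC(-K)\otimes\cC(K)\xrightarrow{\ \id\otimes\pi\ }\cC(K)
\]
is a local map, and
\[
\Phi\Psi f=(\id\otimes\pi)\circ\Big(\big((\Phi\Psi\otimes\id)\xi\big)\otimes\id\Big)\simeq0 .
\]
This contradicts Lemma~\ref{lem:parity}.
\end{proof}

\section{Unipotence of the twist}\label{sec:unipotence}

We return to integer coefficients, and prove Theorem~\ref{thm:D}.

\begin{define}
A diffeomorphism $g$ of a homology sphere $M$ is \emph{almost unipotent} if $g_*^r$ is unipotent on $\HF^+(M)\otimes\Q$ for some odd $r>0$.
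\end{define}

\subsection{Moving the basepoint}

The isotopies that we will use do not fix the basepoint. The next lemma shows that this does no harm.

\begin{lem}\label{lem:basepoint}
Let $g$ be a diffeomorphism of a homology sphere $M$. If $g$ is isotopic to the identity, through maps which may move the basepoint, then $g_*$ is the identity on $\HF^+(M)\otimes\Q$.
\end{lem}

\begin{proof}
The based isotopy class of $g$ lies in the image of the point-pushing homomorphism from $\pi_1(M)$. Fix a degree $j$, and let $L=\HF^+_j(M)/\mathrm{Tors}$. This is a lattice of finite rank on which $\pi_1(M)$ acts.

Over $\F$, a loop $\gamma$ acts by $\id+\Phi_wA_\gamma$, where $\Phi_w$ is the basepoint action and $A_\gamma$ is the homology action \cite[Theorem D]{Zem15}. Since $H_1(M)=0$, the group $\pi_1(M)$ acts trivially on $\HF^+(M;\F)$. By the universal coefficient theorem, $L/2L$ is an equivariant subquotient of this group. Hence the image $G$ of $\pi_1(M)$ in $GL(L)$ consists of elements congruent to $\id$ modulo $2$.

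A commutator of two elements congruent to $\id$ modulo $2^i$, with $i\ge1$, is congruent to $\id$ modulo $2^{i+1}$. The group $G$ is perfect, because $\pi_1(M)$ is. So its elements are congruent to $\id$ modulo every power of $2$, and $G$ is trivial.
\end{proof}

In particular, almost unipotence depends only on the conjugacy class of $g$ in the unbased mapping class group. It is also unchanged when $g$ is replaced by $g^{-1}$.

\subsection{Surgery on a knot of genus one}

Let $c$ be a knot in a homology sphere $M$, disjoint from the basepoint, and let $g$ be a diffeomorphism of $M$ which is the identity near $c$. Then $g$ induces a diffeomorphism of every Dehn surgery on $c$, which we again call $g$.

\begin{lem}\label{lem:surgery}
Suppose that $c$ has genus at most one. If $g$ is almost unipotent on $M_{1/j}(c)$ for two consecutive integers $j$, then it is almost unipotent on $M_{1/j}(c)$ for all $j\in\Z$.
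\end{lem}

\begin{proof}
Write $M_j=M_{1/j}(c)$ and $N=M_0(c)$. The core of the surgery solid torus in $M_j$ is a knot of genus at most one, whose $0$ and $+1$ surgeries are $N$ and $M_{j+1}$. So for every $j$ we have cobordisms
\begin{equation}\label{eq:triad}
M_j\xrightarrow{\;W_1\;}N\xrightarrow{\;W_2\;}M_{j+1}\xrightarrow{\;W_3\;}M_j
\end{equation}
as in Section~\ref{sec:integral}. By (F4), we have $\HF^+(N)=\HF^+(N,\frs_0)$.

We first fix the sign of $g_*$ on $\HF^+(N)$. The group $H_1(N)$ is generated by a meridian of $c$, so $g$ acts trivially on it. Thus $g_*$ commutes with $\hat U$ and with the action of $H_1(N)$. By (F2), it acts on the two towers of $\HF^\infty(N,\frs_0)$ by the same sign. We choose the representative for which this sign is $+1$. Now $g_*$ is the identity in all sufficiently large degrees of $\HF^+$, for $N$ as well as for each $M_j$.

The map $g$ extends over each $W_i$, as a product away from the handle and as the identity on the handle. The extension fixes the path. It acts trivially on $H^2(W_i)\cong\Z$, and so fixes every $\Spinc$ structure. By Theorem~\ref{thm:functor},
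\[
g_*\circ F^+_{W_i,\frs}=\pm F^+_{W_i,\frs}\circ g_* .
\]
By (F3) and (F4), each $F^+_{W_i,\frs}$ is either zero, or is nonzero in arbitrarily large degrees. In the second case the sign must be $+$. Therefore $g_*$ commutes with every signed sum of the maps $F^+_{W_i,\frs}$.

Suppose that an odd power of $g_*$ is unipotent on $\HF^+\otimes\Q$ for two of the three manifolds in \eqref{eq:triad}. We may use the same power $u=g_*^r$ for both. By (F1), the group of the third manifold is the middle term of an exact sequence
\[
H'\xrightarrow{\ F\ }H\xrightarrow{\ F'\ }H''
\]
of rational vector spaces, whose maps commute with $u$, and $u$ is unipotent on $H'$ and $H''$. Given $x\in H$, we have $F'(u-\id)^ax=0$ for some $a$. Thus $(u-\id)^ax=F(y)$ for some $y$, and $(u-\id)^by=0$ for some $b$. So $(u-\id)^{a+b}x=0$, and $u$ is unipotent on $H$.

Applying this to the two given manifolds, we find that an odd power of $g_*$ is unipotent on $\HF^+(N)\otimes\Q$. It follows that $g$ is almost unipotent on $M_j$ if and only if it is almost unipotent on $M_{j+1}$, for every $j$.
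\end{proof}

\subsection{Torus knots}

\begin{lem}\label{lem:torus}
If $q_1$ and $q_2$ are odd, then $t$ is almost unipotent on $Y(T_{2,q_1},T_{2,q_2})$.
\end{lem}

\begin{proof}
The exterior of a connected sum is the union of $E_1$, $E_2$ and the product of a pair of pants with a circle. The circle fibers are meridians. The $+1$ slope meets a fiber once, so the Dehn filling turns this product into $T^2\times[0,1]$. In its first homology, the meridians of $K_1$ and $K_2$ give the same class $\mu$, and the longitudes satisfy
\[
\mu+\lambda_1+\lambda_2=0 .
\]
The assignment $\gamma\mapsto t_\gamma$ is a homomorphism from $H_1(T^2)=\Z\mu\oplus\Z\lambda_1$ to the unbased mapping class group.

Suppose that $\gamma$ is the class of the boundary orbits of a circle action on $E_1$ or on $E_2$. Rotating that piece once gives an isotopy from $t_\gamma$ to the identity. The exterior of $T_{2,q_i}$ has a circle action with orbit class $\lambda_i+2q_i\mu$, including when $q_i=\pm1$. The sum of these two classes is $(2q_1+2q_2-1)\mu$. So they generate a subgroup of odd index $r=|2q_1+2q_2-1|$, and $t^r=t_{r\lambda_1}$ is isotopic to the identity. Lemma~\ref{lem:basepoint} completes the proof.
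\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

For $\mathbf a=(a_1,\dots,a_{2h})\in\Z^{2h}$, plumb together a linear chain of $2h$ unknotted annuli, the $i$th of which has $a_i$ full twists. Let $K(\mathbf a)$ be the boundary. For $h=0$ it is the unknot. We recall three standard facts; see \cite[Chapter 12]{BZ03}.
\begin{enumerate}
\item Every two-bridge knot is $K(\mathbf a)$ for some $\mathbf a$.
\item The knot $K(1,\dots,1)$ is a $(2,\pm(2h+1))$ torus knot.
\item If some $a_i$ is zero, then $K(\mathbf a)=K(\mathbf a')$ for some $\mathbf a'\in\Z^{2h-2}$.
\end{enumerate}
The last fact is the usual removal of a zero from a continued fraction.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We show that $t$ is almost unipotent on $Y(K(\mathbf a),K(\mathbf b))$ for all $\mathbf a\in\Z^{2h_1}$ and $\mathbf b\in\Z^{2h_2}$, by induction on $h_1+h_2$. The case $h_1+h_2=0$ is covered by Lemma~\ref{lem:torus}.

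Suppose first that every entry of $(\mathbf a,\mathbf b)$ is $0$ or $1$. If all entries are $1$, then Lemma~\ref{lem:torus} applies. Otherwise the inductive hypothesis applies, by fact (3).

Now fix all entries but one. Let $c$ be a small circle around the band of the corresponding annulus, lying in $E_1$ or $E_2$ and away from the support of $t$. It bounds a disk which meets the knot twice, with opposite signs. Tubing this disk along the knot shows that $c$ bounds a once-punctured torus inside $E_1$ or $E_2$. So $c$ has genus at most one in $Y(K(\mathbf a),K(\mathbf b))$, and its Seifert framing there is the framing given by the disk.

Performing $1/j$ surgery on $c$ changes the chosen entry by $\pm j$. It preserves the Seifert longitudes of the two knots, since $c$ has linking number zero with them. The induced diffeomorphism of the surgered manifold is again $t$. By Lemma~\ref{lem:surgery}, if $t$ is almost unipotent when the chosen entry is $0$ and when it is $1$, then it is almost unipotent for every value of that entry. Applying this to the entries one at a time completes the induction.

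Finally, write $Y=Y(K_1,K_2)$. The sequence
\[
\HF^+(Y)\to\HF^-(Y)\to\HF^\infty(Y)
\]
is exact and equivariant, and $t_*$ is the identity on the last group. So an odd power of $t_*$ is unipotent on $\HF^-(Y)\otimes\Q$ as well.
\end{proof}

\section{Strong corks}\label{sec:corks}

\subsection{Absence of torsion}

To return from $\Q$ to $\F$, we need the following observation.

\begin{lem}\label{lem:torsion}
If $K$ is alternating, then $\HF^-(Y_K)$ is torsion-free as an abelian group.
\end{lem}

\begin{proof}
The knot $J=K\#-K$ is alternating and has signature zero. Write $\cT_d$ for the module $\Z[\hat U,\hat U^{-1}]/\hat U\Z[\hat U]$, with lowest degree $d$. By \cite[Theorem 1.4]{OS03b},
\[
\HF^+(S^3_0(J))\cong\cT_{-1/2}\oplus\cT_{1/2}\oplus\Z^b
\]
for some $b$, where $\hat U$ annihilates $\Z^b$. In the surgery triangle, the map from $\HF^+(S^3)=\cT_0$ is $\hat U$-equivariant. It lowers degree by $1/2$, and it is an isomorphism onto $\cT_{-1/2}$ in large degrees. Hence it is injective, with image $\cT_{-1/2}$.

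Therefore $\HF^+(Y_K)\cong\cT_0\oplus\Z^b$, and the cokernel of $\HF^\infty(Y_K)\to\HF^+(Y_K)$ is $\Z^b$. We obtain an exact sequence
\[
0\to\Z^b\to\HF^-(Y_K)\to\Z[\hat U,\hat U^{-1}],
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $X=Z\#m\CPbar$. Suppose that $G$ is a diffeomorphism of $X$ which extends $t^n$, with $n\neq0$. We may assume that $n>0$, and that $G$ is a product on a collar of the boundary. Since $t$ is the identity near the basepoint, $G$ restricts to a diffeomorphism of $X^\circ$ which is the identity on the incoming $S^3$ and on the path.

Let $\frs$ be a $\Spinc$ structure on $X$ which is spin on $Z$, and whose first Chern class evaluates to $1$ on each exceptional sphere. The intersection form of $X$ is definite or has rank zero, so only finitely many $\Spinc$ structures have a given value of $c_1^2$. After replacing $G$ by a power, we may therefore assume that $G$ fixes $\frs$.

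Choose a representative
\[
x=F^-_{X^\circ,\frs}(1)\in\HF^-(Y_K).
\]
By Theorem~\ref{thm:functor}, we have $t^n_*x=\pm x$. By the blow-up formula \cite[Theorem 3.7]{OS06}, the reduction of $x$ modulo two is $\bar x_Z$.

Let $r$ be the odd integer from Theorem~\ref{thm:D}, and put $u=t_*^r$. Then $u^{2n}x=x$, that is,
\[
(\id+u+\dots+u^{2n-1})(u-\id)x=0 .
\]
Since $u$ is unipotent, the first factor is invertible on $\HF^-(Y_K)\otimes\Q$: in each degree, its only eigenvalue is $2n$. Hence $(u-\id)x$ is a torsion element. Two-bridge knots are alternating, so Lemma~\ref{lem:torsion} gives $ux=x$. Reducing modulo two, we find that $t_*^r(\bar x_Z)=\bar x_Z$, which contradicts Proposition~\ref{prop:C}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We form $\#^kY_K$ using balls which are disjoint from the supports of the twists and from the cores of the surgery solid tori.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
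Suppose that $g=t_1^{n_1}\cdots t_k^{n_k}$ extends over a spin rational homology ball $Z$. After reordering the summands, assume that $n_1\neq0$.

For each $i\geq2$, attach a 2-handle along the core of the surgery solid torus of the $i$th summand, so as to undo the surgery. This gives a cobordism $W'$ from $\#^kY_K$ to
\[
Y_K\#S^3\#\cdots\#S^3=Y_K,
\]
with intersection form $(k-1)\langle-1\rangle$. The belt circles of the handles are copies of the slice knot $K\#-K$, lying in disjoint balls. Adding a collar to the outgoing boundary, we cap off the cocores with disjoint slice disks. The resulting spheres have square $-1$ and generate $H_2(W')$. Hence $W'=W''\#(k-1)\CPbar$, where $W''$ is an integer homology cobordism. Thus
\[
Z\cup W'=Z'\#(k-1)\CPbar,
\]
and $Z'=Z\cup W''$ is a spin rational homology ball with boundary $Y_K$.

Since $g$ is the identity near the attaching circles, it extends over $Z\cup W'$. On the new boundary, the extension is the composition of $t^{n_1}$ with diffeomorphisms supported in balls. These are isotopic to the identity by Cerf's theorem \cite{Cer68}. So $t^{n_1}$ extends over $Z'\#(k-1)\CPbar$, contradicting Theorem~\ref{thm:A}.
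\end{proof}

\section{Examples and questions}\label{sec:examples}

Among the two-bridge knots with at most seven crossings, the following satisfy \eqref{eq:star}.
\[
\begin{array}{c|cccccc}
K & 4_1 & 5_2 & 6_3 & 7_4 & 7_5 & 7_7\\ \hline
\det(K) & 5 & 7 & 13 & 15 & 17 & 21\\
|\sigma(K)| & 0 & 2 & 0 & 2 & 4 & 0
\end{array}
\]
The corks of \cite{Gom17} come from double twist knots with signature zero and determinant $4ab+1$, where $a,b>0$ are the twist parameters. Theorem~\ref{thm:A} shows that those with $ab$ odd and surgery coefficient $+1$ are strong $\Z$-corks. The other five knots in the table are not in Gompf's family.

The two-bridge hypothesis was needed only for Theorem~\ref{thm:D}. An affirmative answer to the next question would therefore extend Theorems~\ref{thm:A} and~\ref{thm:B} to all alternating knots which satisfy \eqref{eq:star}.

\begin{question}
Is a twist along an embedded torus in a homology sphere always almost unipotent?
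\end{question}

When $ab$ is even, the number of squares in Lemma~\ref{lem:parity} is even, and our reduction modulo two gives no obstruction.

\begin{question}
Are Gompf's corks strong when $ab$ is even?
\end{question}

\end{document}
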